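# Cordial labellings of graphs with many twin classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for every abelian group $A$ of odd order, every graph with sufficiently many twin classes is $A$-cordial. In particular, Hovey's 1991 conjecture that all connected graphs are 3-cordial has at most finitely many minimal counterexamples. We also prove that, for every finite abelian group $A$, all sufficiently large trees are $A$-cordial, as conjectured by Erickson et al.

## 1 Introduction

Discrepancy theory asks how evenly a finite structure can be divided. Usually one settles for an error that is small compared with the size of the structure. In *cordial labelling* problems, the vertices and the edges of a graph must be divided simultaneously, with no error beyond what divisibility forces.

Let $A$ be an abelian group of order $k$. A labelling $f:V(G)\to A$ gives each edge $uv$ the label $f(u)+f(v)$. Call a vector in $\mathbb Z^A$ *balanced* if any two of its entries differ by at most one. The graph $G$ is *$A$-cordial* if, for some $f$, the vector counting vertex labels and the vector counting edge labels are both balanced. We write *$k$-cordial* for $\mathbb Z_k$-cordial.

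Hovey [16] introduced this notion as a common generalisation of the cordial labellings of Cahit [6], where $k=2$, and the harmonious labellings of Graham and Sloane [15], where $k=e(G)$. He made the following two conjectures.

**Conjecture 1.1** (Hovey [16]).

- (a) *Every tree is $k$-cordial for every $k$.*
- (b) *Every connected graph is 3-cordial.*

Part (a) is known for $k\le7$ [6, 10, 11, 16]. Müyesser and Pokrovskiy [18] remark that their methods should also give it when $k$ is large in terms of the maximum degree. To our knowledge, part (b) has been verified only for special families, such as trees, cycles, complete graphs and friendship graphs; see [13, 16] and the survey [14].

Two vertices $u,v$ are *twins* if $N(u)\setminus\{v\}=N(v)\setminus\{u\}$. This is an equivalence relation, and its classes are the *twin classes*. Our main result holds for all groups of odd order, with no assumption on connectivity, density or degrees.

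**Theorem 1.2.** *For every abelian group $A$ of odd order there exists $C$ such that every graph with at least $C$ twin classes is $A$-cordial.*

**Corollary 1.3.** *There exists $n_0$ such that every connected graph that is not 3-cordial arises, by repeatedly adding three twins of a vertex, from such a graph on at most $n_0$ vertices.*

Thus Conjecture 1.1(b) is reduced to a finite check. Our $n_0$ is far too large for a computer search, and we do not settle the remaining cases.

The order of $A$ must be odd in Theorem 1.2. Suppose that $k$ is even, and let $\chi:A\to\{\pm1\}$ be a surjective homomorphism. Obtain $G$ from $K_n$ by deleting a matching of $t$ edges, where $n\ge 2t+k^2+k$. Then $G$ has at least $t$ twin classes. If the vertex labels are balanced, then $|\sum_v\chi(f(v))|\le k/2$, and so
$$\sum_{uv\in E(G)}\chi(f(u)+f(v))\le \frac{k^2/4-n}{2}+t<-\frac k2 .$$
Hence the edge labels are not balanced.

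For trees this obstruction disappears. Patrias and Pechenik [19] conjectured that, for each finite abelian group $A$, all but finitely many paths are $A$-cordial; see also Cichacz [8]. Erickson et al. [13] made the same conjecture for all trees and proved it for $A=\mathbb Z_2^2$. We prove it in general, which also gives Conjecture 1.1(a) for each $k$ up to finitely many trees.

**Theorem 1.4.** *If $A$ is an abelian group of order $k$, then every tree on at least $10^6k^{10}$ vertices is $A$-cordial.*

Both proofs use *switchers*: pairs of labellings of a small vertex set whose edge counts differ by a known vector. Devices of this kind are standard in colour-bias problems; see [3] and the references there. In Theorem 1.2 we are guaranteed only a constant number of switchers. The main work is therefore our Key Lemma, which balances an arbitrary graph up to an error independent of its order. Its proof corrects the error through a decreasing sequence of scales, an idea also used by Beck and Spencer [2] and by Bollobás and Narayanan [5].

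Section 2 contains notation and an outline. We construct switchers in Section 3, prove the Key Lemma in Section 4, and combine the two in Section 5. Section 6 treats trees, and Section 7 gives some further consequences and a question.

## 2 Definitions and proof outline

### 2.1 Notation and basic definitions

Theorem 1.2 is trivial for $k=1$, so until Section 6 we assume $k\ge3$. Implicit constants depend only on $k$. We write $[a]$ for the basis vector of $\mathbb R^A$ indexed by $a$, and $\mathbf 1$ for the all-ones vector. Matrices are indexed by $A\times A$ and carry the Frobenius inner product and norm. Permutations of the set $A$ are identified with permutation matrices.

Let $\mathbb M$ be the space of real matrices whose row and column sums are all zero, and let $\mathbb S\subseteq\mathbb M$ consist of the symmetric ones with trace zero. Let $\Pi:\mathbb M\to\mathbb S$ be the orthogonal projection, and put $P=I-\frac1k\mathbf 1\mathbf 1^T$.

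**Definition 2.1.** A *block* is a tuple $X=(X_a)_{a\in A}$ of disjoint vertex sets of equal size. We think of $X_a$ as the vertices labelled $a$. For a permutation $\pi$, define $\pi X$ by $(\pi X)_{\pi(a)}=X_a$. The *sum* of vertex-disjoint blocks is their coordinatewise union.

For blocks $X,Y$, let $e(X,Y)$ be the matrix whose $(a,c)$ entry counts the pairs $(u,v)\in X_a\times Y_c$ with $uv\in E(G)$. Set
$$M(X,Y)=P\,e(X,Y)\,P\in\mathbb M,\qquad q(X)=\Pi M(X,X)\in\mathbb S .$$
The entries of $M(X,Y)$ lie in $k^{-2}\mathbb Z$, and $M$ is additive in each argument. Moreover,
$$M(\pi X,\rho Y)=\pi M(X,Y)\rho^T,\qquad q(\pi X)=\pi q(X)\pi^T,$$
$$q(X+Y)=q(X)+q(Y)+2\Pi M(X,Y).\tag{1}$$
We call $X$ and $Y$ *orthogonal* if $M(X,Y)=0$. Permuting either block preserves orthogonality.

Let $\eta(Z)\in\mathbb Z^A$ count the labels of the edges spanned by a block $Z$. For a matrix $K$, put $\sigma(K)=\frac12\sum_{a,c}K_{ac}[a+c]$. If $k$ is odd and $Z$ spans $m$ edges, then
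$$\eta(Z)=\tfrac mk\mathbf 1+\sigma(q(Z)).\tag{2}$$
Indeed, $\eta(Z)=\sigma(e(Z,Z))$, and $e(Z,Z)-q(Z)$ has the form $x\mathbf 1^T+\mathbf 1y^T+\lambda I$. The map $\sigma$ sends each of these three terms to a multiple of $\mathbf 1$; for the last, this is because $a\mapsto2a$ is a bijection. Since the entries of $\sigma(q(Z))$ sum to zero, (2) follows.

**Fact 2.2.** *Let $K,\Theta\in\mathbb M$, and let $\pi,\rho$ be independent uniformly random permutations.*

- (i) *$\mathbb E\,\pi K=\mathbb E\,K\rho^T=0$ and $\mathbb E\,\pi K\pi^T=\frac{\operatorname{tr}K}{k-1}P$.*
- (ii) *$\mathbb E\langle\Theta,\pi K\rho^T\rangle^2=\|\Theta\|^2\|K\|^2/(k-1)^2$.*
- (iii) *If $t$ real numbers sum to zero, then their maximum is at least $1/t$ times their largest absolute value.*

*Proof.* The matrix $\mathbb E\,\pi K\pi^T$ lies in $\mathbb M$ and is invariant under conjugation by permutations. So it is a multiple of $P$, and taking traces identifies the multiple. Apply this to $xy^T$ for all columns $x,y$ of $K$ to get
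$$\mathbb E\langle\Theta,\pi K\rangle^2=\langle\Theta^T\Theta,K^TK\rangle/(k-1).$$
Replacing $K$ by $K\rho^T$ and averaging over $\rho$ gives (ii). The other statements are immediate. ∎

For $w\in\mathbb Z^A$ let $\phi(w)=\sum_aw_a\,a\in A$, and define
$$\Lambda=\Big\{w\in\mathbb Z^A:\sum_aw_a=0,\ \phi(w)=0\Big\},\qquad \delta_{a,c}=[a+c]-[a]-[c]+[0].$$

**Fact 2.3.** *For any finite abelian group $A$, every $w\in\Lambda$ is a sum of at most $\|w\|_1$ vectors $\pm\delta_{a,c}$ with $a,c\neq0$.*

*Proof.* Assume $w\ne0$. Its positive and negative parts are multisets of the same size $t=\|w\|_1/2$ and with the same sum $z\in A$. Adding $\delta_{a,c}$ replaces the elements $a,c$ by $a+c,0$. So each multiset can be turned into $[z]+(t-1)[0]$ in fewer than $t$ steps. ∎

### 2.2 Proof outline

The assumption on twin classes is used only to find one ordered induced subgraph. The next proposition is a version of a result on matrices due to Ding, Oporowski, Oxley and Vertigan [9]. We prove it in Appendix A.

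**Proposition 2.4.** *For all $k,N$ there exists $C$ such that every graph with at least $C$ twin classes contains distinct vertices $u_1,\dots,u_N,v_1,\dots,v_N$ with the following properties.*

- (i) *The $u_i$ form a clique or an independent set, and their degrees are congruent modulo $k$. The same holds for the $v_i$.*
- (ii) *There are $p_=,p_<,p_>\in\{0,1\}$ with $p_=\ne p_>$ such that the indicator of $u_iv_j\in E(G)$ equals $p_=$, $p_<$ or $p_>$ according as $i=j$, $i<j$ or $i>j$.*

**Setup 2.5.** Let $k$ be odd, and let $b$ be a fourth power that is sufficiently large in terms of $k$. Let $G$ contain vertices as in Proposition 2.4 with $N=kb^{17}$. Split $\{1,\dots,N\}$ into consecutive intervals of length $k$, and fix an ordering of $A$. Labelling in this order, the $u$-vertices of the $i$th interval form a block $S_i$ and its $v$-vertices form a block $T_i$.

For $i\ne j$, the matrices $e(S_i,S_j)$, $e(T_i,T_j)$ and $e(S_i,T_j)$ are constant. Also $M(S_i,S_i)$ and $M(T_i,T_i)$ lie in $\{0,-P\}$. Hence
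$$q(S_i)=q(T_i)=0,\quad\text{and blocks with different indices are orthogonal.}\tag{3}$$
The matrix $K_0=M(S_i,T_i)$ does not depend on $i$. The alternating sum of its entries in rows $1,2$ and columns $1,3$ is
$$\varepsilon:=p_=-p_<-p_>+p_<\in\{\pm1\}.\tag{4}$$
In particular, $1/2\le\|K_0\|\le k$.

**Definitions 2.6.** A *system* is a set $\mathcal X$ of vertex-disjoint non-empty blocks. It has *height* at most $b$ if $\|M(X,Y)\|\le b$ for all $X,Y\in\mathcal X$, including $X=Y$. A *combination* of $\mathcal X$ is a block $\sum_{X\in\mathcal X}\pi_XX$, where the $\pi_X$ are permutations.

Given a block $F$, an *$F$-switcher* is a pair $(Z,Z')$ of blocks on the same vertex set, disjoint from $F$. Its *effect* is $\eta(Z'+F)-\eta(Z+F)$.

**Lemma 2.7** (Key Lemma). *There exists $b_0=b_0(k)$ such that, for every integer $b\ge b_0$, every system of height at most $b$ has a combination $Z$ with $\|q(Z)\|\le b^5$.*

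The bound does not depend on the number of blocks. Since $\|q(\pi Z)\|=\|q(Z)\|$, we may also require one prescribed block to appear in $Z$ unpermuted.

**Lemma 2.8.** *Given Setup 2.5, let $J$ be a set of $\lceil b^{0.05}\rceil$ indices. Let $F$ be a block that is disjoint from $S_i$ and $T_i$ and satisfies $\|M(S_i,F)\|\le b$ for all $i\in J$. Then, for all non-zero $a,c\in A$ and either choice of sign, there is an $F$-switcher with effect $\pm\delta_{a,c}$ whose two blocks are combinations of $\{S_i,T_i:i\in J\}$.*

To prove Theorem 1.2, we set aside many of the blocks $S_i,T_i$ and label the rest of the graph with the Key Lemma. This leaves an error of at most $b^{16}$. Sums of the blocks $S_i$ and $T_i$ reduce the error to $b^{0.65}$, and switchers remove what is left.

## 3 Many switchers: proof of Lemma 2.8

Let $i\in J$. Let $S_i^0$ be a permuted copy of $S_i$ in which the first and second vertices have labels $0$ and $a$, and obtain $S_i^1$ by exchanging these two labels. Similarly, let $T_i^0$ give the first and third vertices of $T_i$ the labels $0$ and $c$, and obtain $T_i^1$ by exchanging them. For $x,y\in\{0,1\}$, put
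$$\eta_i(x,y)=\eta(S_i^x+T_i^y+F),\qquad \alpha_i=\eta_i(1,0)-\eta_i(0,0).$$
Only four pairs of vertices have a label depending on both $x$ and $y$. Summing their contributions and using (4), we get
$$\eta_i(1,1)-\eta_i(0,1)=\alpha_i+\varepsilon\delta_{a,c}.\tag{5}$$

By (1) and (2), each $\alpha_i$ is an integer vector of norm $O(b)$. So the subset sums of the $\alpha_i$ take $b^{O(1)}<2^{|J|}$ values. Two distinct subsets therefore have the same sum. Removing their intersection gives disjoint $J_0,J_1\subseteq J$, with $J_1\neq\emptyset$, such that $\sum_{J_0}\alpha_i=\sum_{J_1}\alpha_i$.

Fix $i^*\in J_1$. In both $Z$ and $Z'$, use $T^1_{i^*}$, and use $T_i^0$ for $i\ne i^*$. In $Z$, use $S_i^1$ for $i\in J_0$ and $S_i^0$ otherwise. In $Z'$, use $S_i^1$ for $i\in J_1$ and $S_i^0$ otherwise. By (1)–(3), the changes caused by different indices add. Hence, by (5), the effect of $(Z,Z')$ is
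$$\sum_{i\in J_1}\alpha_i+\varepsilon\delta_{a,c}-\sum_{i\in J_0}\alpha_i=\varepsilon\delta_{a,c}.$$
The switcher $(Z',Z)$ has the opposite effect. ∎

## 4 Proof of the Key Lemma

In this section $b$ is any integer that is sufficiently large in terms of $k$. The group structure and the parity of $k$ play no role.

### 4.1 Preliminaries on orthogonality and rounding

A *sunflower with $p$ petals* is a family of $p$ distinct sets whose pairwise intersections all coincide. The *petals* are what remains of the sets when this common intersection is removed. We use the following refinement of the theorem of Alweiss, Lovett, Wu and Zhang [1].

**Theorem 4.1** (Bell, Chueluecha and Warnke [4]). *There is an absolute constant $C_0$ such that, for all $p,t\ge2$, every family of at least $(C_0p\log t)^t$ distinct $t$-sets contains a sunflower with $p$ petals.*

Like Erdős and Sárközy [12], we use sunflowers to find disjoint sets with equal sums.

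**Lemma 4.2.** *Let $\mathcal X$ be a system of at least $b^{1.1}$ blocks, and let $\mathcal Y$ be a set of at most $b^{1.05}$ blocks. Suppose that $\|M(X,Y)\|\le b^{100}$ for all $X\in\mathcal X$ and $Y\in\mathcal Y$. Then some subset of $\mathcal X$, of size between $k$ and $b^{1.1}$, has a combination that is orthogonal to every member of $\mathcal Y$.*

*Proof.* Fix $r=\lfloor b^{1.1}\rfloor$ members of $\mathcal X$, and let $t=\lceil b^{1.06}\rceil$. To each $t$-subset $\mathcal T$ of these members assign the tuple $\big(\sum_{X\in\mathcal T}M(X,Y)\big)_{Y\in\mathcal Y}$. The number of possible tuples is at most
$$(3k^2tb^{100})^{k^2b^{1.05}}\le2^t.$$
So at least $(r/2t)^t\ge(C_0k\log t)^t$ subsets receive the same tuple, and these contain a sunflower with $k$ petals.

The petals are disjoint and non-empty. For each $Y\in\mathcal Y$, the sum of $M(X,Y)$ over a petal is the same matrix $K_Y$ for all $k$ petals. Let $\pi$ be a $k$-cycle, apply $\pi^i$ to the blocks of the $i$th petal, and let $W$ be the sum of all the resulting blocks. Then $M(W,Y)=\sum_i\pi^iK_Y=\mathbf 1\mathbf 1^TK_Y=0$. ∎

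**Fact 4.3.** *Let $F$ be a uniformly random combination of a system $\mathcal F$ of at most $2b^{1.1}$ blocks. If $\|M(Y,X)\|\le k!\,s$ for all $X\in\mathcal F$, then $\|M(Y,F)\|\le b^{0.58}s$ with probability at least $1-b^{-2}$.*

*Proof.* By Fact 2.2(i), each entry of $M(Y,F)$ is a sum of at most $2b^{1.1}$ independent terms with mean zero, each at most $k!\,s$ in absolute value. By Hoeffding's inequality, its absolute value exceeds $b^{0.58}s/k$ with probability $\exp(-\Omega(b^{0.06}))$. ∎

**Lemma 4.4.** *Let $s_0>0$ and $s_\ell=b^{\ell/4}s_0$. For $0\le\ell\le L$, let $\mathcal G_\ell$ be a finite list of finite subsets of $\mathbb S$. Suppose that:*

- (a) *each $\Gamma\in\mathcal G_\ell$ has $0$ in its convex hull, and all its elements have norm at most $b^{0.6}s_\ell$;*
- (b) *for each $\ell<L$ and each unit vector $\Theta\in\mathbb S$, we have $\sum_{\Gamma\in\mathcal G_\ell}\max_{g\in\Gamma}\langle\Theta,g\rangle\ge b^{0.9}s_\ell$.*

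*Then for every $y\in\mathbb S$ with $\|y\|\le s_L$ we can choose one element $g_\Gamma$ from each set $\Gamma$ so that $\|y+\sum_\Gamma g_\Gamma\|\le b^{0.65}s_0$.*

*Proof.* Let $Q_\ell=\sum_{\Gamma\in\mathcal G_\ell}\operatorname{conv}\Gamma$. By the Shapley–Folkman lemma (see [20]), each point of $Q_\ell$ is a sum of points $x_\Gamma\in\operatorname{conv}\Gamma$, where $x_\Gamma\in\Gamma$ for all but at most $\dim\mathbb S\le k^2$ of the sets. So each point of $Q_\ell$ is within $2k^2b^{0.6}s_\ell$ of some sum $\sum_{\Gamma\in\mathcal G_\ell}g_\Gamma$.

We make the choices for $\ell=L,L-1,\dots,0$ in turn. At level $L$ we approximate $0\in Q_L$. The running total, including $y$, then has norm at most $b^{0.65}s_L$.

Suppose that before level $\ell<L$ the running total $z$ has norm at most $b^{0.65}s_{\ell+1}=b^{0.9}s_\ell$. By (b) and convex separation, $-z\in Q_\ell$. Approximating $-z$ leaves a running total of norm at most $b^{0.65}s_\ell$. ∎

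### 4.2 Blocks at a given scale

An arbitrary system need not supply sets at every scale in Lemma 4.4. The next lemma shows that if a scale is unavailable, then almost all of the system can be labelled without creating errors above that scale.

Fix $H=H(k)$ such that, among any $H$ points in the unit ball of $\mathbb S$, some $k!$ lie within distance $1/k!$ of a common point of $\mathbb S$.

Let $\mathcal X$ be a system and $\mathcal Y$ a set of blocks. Call a block $W$ *admissible* if it is a combination of a non-empty subset $\operatorname{supp}W\subseteq\mathcal X$, is orthogonal to every member of $\mathcal Y$, and satisfies $\|q(W)\|\le b^{3.2}$. Its *reach* is
$$r(W)=\max\{\|M(W,X)\|:X\in\mathcal X\setminus\operatorname{supp}W\},$$
where $\max\emptyset=0$.

**Lemma 4.5.** *Suppose that $\mathcal X$ has height at most $b$, that $|\mathcal Y|\le128b$, and that $\|M(X,Y)\|\le b^{100}$ for all $X\in\mathcal X$ and $Y\in\mathcal Y$. Let $b^4\le s\le b^{20}$. Then at least one of the following holds.*

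- (i) *Some admissible block $W$ has $s\le r(W)\le k!\,s$.*
- (ii) *There is a family of fewer than $H$ pairwise orthogonal admissible blocks, each of reach less than $s$, whose supports are disjoint and miss fewer than $b^{1.1}$ members of $\mathcal X$.*

*Proof.* Suppose that (i) fails. Consider all families, possibly empty, of pairwise orthogonal admissible blocks with disjoint supports and reach less than $s$. Choose one that covers as many members of $\mathcal X$ as possible and, subject to this, has as few blocks as possible.

Suppose that it has at least $H$ blocks. Then there are $K\in\mathbb S$ and $k!$ blocks $W_\pi$ of the family, indexed by the permutations, with $\|q(W_\pi)-K\|\le b^{3.2}/k!$. Let $W=\sum_\pi\pi W_\pi$. By orthogonality and Fact 2.2(i),
$$q(W)=\sum_\pi\pi\big(q(W_\pi)-K\big)\pi^T,$$
which has norm at most $b^{3.2}$. So $W$ is admissible, and it is orthogonal to the other blocks of the family. Also $r(W)\le k!\,s$, and as (i) fails we get $r(W)<s$. Replacing the $W_\pi$ by $W$ contradicts the choice of the family.

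Suppose now that at least $b^{1.1}$ members of $\mathcal X$ are uncovered. Apply Lemma 4.2 to them, with the family added to $\mathcal Y$. The resulting block $W$ has $\|q(W)\|\le(b^{1.1})^2b=b^{3.2}$ and $r(W)\le b^{2.1}<s$. It can therefore be added to the family, again a contradiction. So (ii) holds. ∎

### 4.3 From finitely many scales to a bounded error

*Proof of Lemma 2.7.* We use induction on the size of the system $\mathcal X$, for all $b\ge b_0$ simultaneously. If $|\mathcal X|\le b^2$, then any combination works, so assume $|\mathcal X|>b^2$. Put $s_\ell=b^{4+\ell/4}$.

Let $\mathcal X_1=\mathcal X$. For $j=1,\dots,64b$ in turn, let $\ell(j)=\lfloor(j-1)/b\rfloor$ and apply Lemma 4.5 to $\mathcal X_j$, with $\mathcal Y=\{X_i,Y_i:i<j\}$ and $s=s_{\ell(j)}$. If (i) fails, stop. Otherwise let $Y_j$ be the block it provides, choose $X_j\in\mathcal X_j\setminus\operatorname{supp}Y_j$ with $\|M(Y_j,X_j)\|\ge s_{\ell(j)}$, and set
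$$\mathcal X_{j+1}=\mathcal X_j\setminus(\operatorname{supp}Y_j\cup\{X_j\}).$$
We call $Y_j$ a *corrector of level $\ell(j)$*. As its reach is at most $k!\,s_{\ell(j)}$, the hypotheses of Lemma 4.5 continue to hold. The process ends in one of two ways.

**Case A: it stops at step $j$.** Let $L=\ell(j)$, and regard the blocks given by (ii) as further correctors of level $L$. Let $\mathcal F_0$ consist of the members of $\mathcal X_j$ that they miss, and let $\mathcal W=\emptyset$.

**Case B: all $64b$ steps are completed.** Let $L=64$. Apply Lemma 4.2 repeatedly to the unused members of $\mathcal X$, with $\mathcal Y$ the set of all correctors, until fewer than $b^{1.1}$ remain. Let $\mathcal W$ be the set of blocks obtained, and let $\mathcal F_0$ consist of the remaining members.

In both cases let $\mathcal F$ consist of $\mathcal F_0$ and all the $X_j$, so that $|\mathcal F|\le2b^{1.1}$. The construction gives the following properties.

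- The correctors are orthogonal to each other and to all members of $\mathcal W$.
- A corrector $Y$ of level $\ell$ satisfies $\|q(Y)\|\le b^{3.2}$, and $\|M(Y,X)\|\le k!\,s_\ell$ for all $X\in\mathcal F$.
- $M(Y_j,X_i)=0$ whenever $i<j$.
- Each level $\ell<L$ has exactly $b$ correctors, all of the form $Y_j$.

For a combination $F$ of $\mathcal F$ and a corrector $Y$, define
$$\Gamma(Y)=\{q(\pi Y)+2\Pi M(\pi Y,F):\pi\text{ a permutation}\}.$$

**Claim.** *For some $F$, the sets $\Gamma(Y)$, listed by level, satisfy (a) and (b) of Lemma 4.4.*

*Proof of Claim.* Choose $F=\sum_{X\in\mathcal F}\rho_XX$ uniformly at random. By Fact 2.2(i), the expression defining $\Gamma(Y)$ averages to zero over $\pi$. There are $O(b)$ correctors, so Fact 4.3 shows that (a) holds with probability $1-O(1/b)$.

For (b), fix $\ell<L$ and a unit vector $\Theta\in\mathbb S$. Write $s=s_\ell$ and $h_j(\Theta)=\max_{g\in\Gamma(Y_j)}\langle\Theta,g\rangle$, which is non-negative. First reveal $\rho_X$ for $X\in\mathcal F_0$, and then reveal the $\rho_{X_j}$ in decreasing order of $j$.

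Let $\ell(j)=\ell$. Since $Y_j$ is orthogonal to $X_i$ for $i<j$, we have
$$M(Y_j,F)=K\rho_{X_j}^T+K',$$
where $K=M(Y_j,X_j)$ has norm at least $s$, and $K'\in\mathbb M$ is known before $\rho_{X_j}$ is revealed.

By Fact 2.2(ii), there is a $\pi$ for which the function $\rho\mapsto\langle\Theta,\pi K\rho^T\rangle$ takes a value of modulus at least $s/k$. This function has mean zero, so two of its values differ by at least $s/k$. Hence some $\rho$ satisfies
$$|\langle\Theta,\pi(K\rho^T+K')\rangle|\ge s/(2k).$$
If $\rho_{X_j}$ equals this $\rho$, then Fact 2.2(i) and (iii), applied as $\pi$ varies, give
$$h_j(\Theta)\ge\frac{s}{k\cdot k!}-b^{3.2}\ge\frac{s}{2k\cdot k!}.$$

So this bound holds with conditional probability at least $1/k!$, and whether it holds is determined once $\rho_{X_j}$ is revealed. The number of $j$ of level $\ell$ for which it holds therefore stochastically dominates $\operatorname{Bin}(b,1/k!)$. By Chernoff's bound,
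$$\sum_{j:\,\ell(j)=\ell}h_j(\Theta)=\Omega(bs)$$
with probability $1-e^{-\Omega(b)}$.

Take a union bound over all levels and over a $(1/b)$-net of the unit sphere of $\mathbb S$ with $b^{O(1)}$ points. When (a) holds, moving $\Theta$ by at most $1/b$ changes the last sum by at most $b^{0.6}s$. So (a) and (b) hold together with positive probability. ∎

Fix such an $F$. We next find a block $Z_1=F+\sum_{W\in\mathcal W}\pi_WW$ with $\|q(Z_1)\|\le s_L$.

In Case A we have $Z_1=F$, and $\|q(F)\|\le4b^{3.2}\le s_L$. In Case B, the system $\mathcal W\cup\{F\}$ has height at most $4b^{3.2}\le b^4$, and it has at most $|\mathcal X|/k+1<|\mathcal X|$ members. The induction hypothesis, applied with $b^4$ in place of $b$ and with $F$ unpermuted, gives $\|q(Z_1)\|\le b^{20}=s_L$.

Finally, let $Z=Z_1+\sum_Y\pi_YY$, where the sum is over all correctors. This is a combination of $\mathcal X$. By (1) and orthogonality,
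$$q(Z)=q(Z_1)+\sum_Y\big(q(\pi_YY)+2\Pi M(\pi_YY,F)\big).$$
By Lemma 4.4, we can choose the $\pi_Y$ so that $\|q(Z)\|\le b^{0.65}s_0\le b^5$. ∎

## 5 Proof of Theorem 1.2

By Proposition 2.4, we may assume Setup 2.5. Add fewer than $k$ isolated *dummy* vertices to make the order divisible by $k$. It suffices to find a block $Z$ on all the vertices such that $\eta(Z)$ is balanced and the dummies have distinct labels.

Since $k$ is odd, the non-zero elements of $A$ split into pairs $\{a,-a\}$. So $A$ has a subset with sum zero of every size from $0$ to $k$. In particular, there is a balanced vector $\tau$ whose entries sum to $e(G)$ and which satisfies $\phi(\tau)=0$. We will achieve $\eta(Z)=\tau$.

**Setting blocks aside.** Let $s_\ell=b^{\ell/4}$. Choose the following pairwise disjoint sets of indices.

- For each $0\le\ell<64$, take $b$ sets of size $s_\ell$. Each such set $J$ gives a *corrector pair* $(S,T)=(\sum_{i\in J}S_i,\sum_{i\in J}T_i)$ of level $\ell$.
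- For each non-zero $a,c\in A$ and each sign, take $\lceil b^{0.9}\rceil$ *switching sets* of size $\lceil b^{0.05}\rceil$. Together, the switching sets contain at most $b$ indices.

This uses at most $b^{17}/2$ indices. By (3), a corrector pair of level $\ell$ satisfies $q(S)=q(T)=0$ and $M(S,T)=s_\ell K_0$. Let $\mathcal Y$ consist of both blocks of every corrector pair, together with $S_i$ and $T_i$ for every $i$ in a switching set. Then $|\mathcal Y|\le130b$.

**Arranging the sum of the edge labels.** Call a block, with labelling $f$, *neutral* if $\sum_v d_G(v)f(v)=0$ in $A$. Any block on exactly $k$ vertices whose degrees are congruent modulo $k$ is neutral, since the elements of $A$ sum to zero.

Partition the non-dummy vertices outside $\mathcal Y$ into $k$-sets, each with degrees congruent modulo $k$, and at most $k(k-1)$ further vertices. Let $D$ consist of these further vertices and the dummies. Then $k$ divides $|D|$, and $|D|<k^2$. Give the dummies distinct labels with sum zero, and give the other vertices of $D$ the label $0$.

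There are more than $k^3$ of the $k$-sets, so we can take $(k-1)|D|/k$ of them with the same degree residue. Label their vertices so that, together with $D$, every label is used $|D|$ times. The labels on these added vertices sum to zero. We obtain a neutral block $B$ with fewer than $k^3$ vertices. Turn each remaining $k$-set into a block arbitrarily, and call the resulting system $\mathcal X$.

Every labelling $Z$ of the whole graph considered below consists of $B$, unpermuted, together with permuted members of $\mathcal X$ and permuted blocks $S_i,T_i$. Hence $\phi(\eta(Z))=\sum_vd_G(v)f(v)=0$, and so
$$\tau-\eta(Z)\in\Lambda.\tag{6}$$

**Labelling the rest of the graph.** If $Y\in\mathcal Y$ is a sum of $s$ of the blocks $S_i$ or $T_i$, then $\|M(Y,X)\|\le ks$ for all $X\in\mathcal X$. So we may apply Lemma 4.2 repeatedly to $\mathcal X$. This gives a system $\mathcal W$ of blocks orthogonal to every member of $\mathcal Y$, and leaves a set $\mathcal F$ of fewer than $b^{1.1}$ members of $\mathcal X$.

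By Fact 4.3 and a union bound, we can add a combination of $\mathcal F$ to $B$ so that the resulting block $F$ satisfies
$$\|M(Y,F)\|\le b^{0.58}s+O(s)\le b^{0.59}s\tag{7}$$
for every $Y\in\mathcal Y$, with $s$ as above.

Each block of $\mathcal W\cup\{F\}$ has $O(b^{1.1})$ vertices, so this system has height at most $b^3$. (We omit $F$ from it if $F$ is empty.) The Key Lemma gives a combination $Z_1$, with $F$ unpermuted, such that $\|q(Z_1)\|\le b^{15}$.

By (7) and Lemma 2.8, each switching set carries an $F$-switcher with the effect $\pm\delta_{a,c}$ for which that set was chosen. Add the first block of every switcher to $Z_1$, and call the result $Z_2$. By (1), (3) and (7),
$$\|q(Z_2)\|\le b^{15}+O(b^{1.59})\le b^{16}=s_{64}.$$

**Reducing the error.** Only the corrector pairs remain unlabelled. Adding such a pair as $\pi S+\rho T$ changes $q$ by
$$g(\pi,\rho)=2\Pi\big(s_\ell\,\pi K_0\rho^T+\pi M(S,F)+\rho M(T,F)\big),$$
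whatever the choices for the other pairs. This has mean zero over $(\pi,\rho)$, and by (7) its norm is at most $b^{0.6}s_\ell$.

Let $\Theta\in\mathbb S$ be a unit vector. For uniformly random $\pi$ and $\rho$, the three terms of $\langle\Theta,g\rangle$ are uncorrelated, by Fact 2.2(i). So Fact 2.2(ii) and $\|K_0\|\ge1/2$ give $\mathbb E\langle\Theta,g\rangle^2\ge s_\ell^2/k^2$. By Fact 2.2(iii),
$$\max_{\pi,\rho}\langle\Theta,g(\pi,\rho)\rangle\ge\frac{s_\ell}{k\,(k!)^2}.$$
Each level $\ell<64$ has $b$ pairs, so Lemma 4.4 applies with $s_0=1$, $L=64$ and $y=q(Z_2)$. It yields a block $Z$ on all the vertices with $\|q(Z)\|\le b^{0.65}$.

**Switching.** By (2), $\|\tau-\eta(Z)\|_1=O(b^{0.65})\le b^{0.9}$. By (6) and Fact 2.3, the vector $\tau-\eta(Z)$ is therefore the sum of the effects of some of our switchers.

Both blocks of any switcher are orthogonal to the members of $\mathcal W$, to the corrector pairs and to the blocks of all other switchers. By (1) and (2), replacing its first block by its second changes $\eta(Z)$ by exactly its effect. Making the required replacements gives $\eta(Z)=\tau$. ∎

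*Proof of Corollary 1.3.* Let $G$ be connected, and let $U$ consist of three vertices from a twin class of size at least four. Then $G-U$ is connected, since a remaining twin can replace the vertices of $U$ in any walk.

Any 3-cordial labelling of $G-U$ extends to $G$ by giving $U$ the labels $0,1,2$. Indeed, each outside neighbour of $U$ gains one edge of each label, and $U$ spans either no edges or one edge of each label.

So every counterexample reduces, by deleting such triples, to one whose twin classes have size at most three. By Theorem 1.2, this has fewer than $3C$ vertices. ∎

## 6 Trees: proof of Theorem 1.4

Let $k\ge2$ be arbitrary, and let $T$ be a tree on $n\ge10^6k^{10}$ vertices. Fix a balanced vector $\tau$ with entries summing to $n$ and with $\tau_0=\lceil n/k\rceil$. We find a labelling with vertex counts $\tau$ and edge counts $\tau-[0]$, which is also balanced.

Let $t$ be the number of non-leaves. If $t\le n/k$, label all non-leaves $0$, and label the leaves so that the vertex counts are $\tau$. The edge counts are then $\tau-[0]$. So assume $t>n/k$.

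**Choosing vertices to switch.** We use the familiar dichotomy between leaves and vertices of degree two (see [17]). Let $h$ be the number of vertices adjacent to a leaf.

If $h\ge t/3$, let $D$ contain one leaf adjacent to each such vertex. Put $d=1$, and write $v'$ for the neighbour of $v\in D$.

Otherwise, the subtree induced by the non-leaves has at most $h$ leaves, and so at most $h$ vertices of degree at least three. Hence at least $t-2h\ge t/3$ vertices have degree two in $T$. Root $T$ at a leaf, and let $D$ consist of at least a third of these vertices, all with the same depth modulo $3$. Put $d=2$, and write $v'$ for the child of $v\in D$.

In both cases $D$ is independent, $|D|\ge n/(9k)$, and the vertices $v'$ are distinct. If $d=2$, then no $v'$ is the parent of a vertex of $D$.

**A random labelling.** Choose $f:V(T)\to A$ uniformly at random. As $T$ is a tree, the edge labels are also independent and uniform. Let $u$ be $\tau$ minus the vertex counts, and let $w$ be $\tau-[0]$ minus the edge counts. Each count vector has expected squared distance at most $n$ from its mean. By Markov's inequality and Cauchy–Schwarz, with probability at least $1-1/(2k)$,
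$$\|u\|_1,\ \|w\|_1\le3k\sqrt n.\tag{8}$$

If $d=2$, reveal the labels of the parents of $D$. Some label $p$ appears on the parents of at least $|D|/k$ vertices of $D$, and we keep only these vertices. If $d=1$, put $p=0$. The *type* of $v\in D$ is $(f(v),f(v'))$. The number of vertices of a given type is binomial with mean at least $n/(9k^4)$. By Chernoff's bound, with probability at least $1-1/(4k)$,
$$\text{every type occurs at least } n/(18k^4)\text{ times.}\tag{9}$$

Finally,
$$\phi(w)-d\,\phi(u)=(1-d)\phi(\tau)-\sum_v(d_T(v)-d)f(v).$$
If $d=1$, the right-hand side is a homomorphism in $f$. If $d=2$, it is uniformly distributed, because the label of a leaf has coefficient $1$. So, with probability at least $1/k$,
$$\phi(w)=d\,\phi(u).\tag{10}$$
As $1/k>1/(2k)+1/(4k)$, we can fix $f$ satisfying (8)–(10).

**Switching.** Relabelling a vertex of type $(a,c)$ with $a'$ changes the vertex counts by $[a']-[a]$. It changes the edge counts by
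$$[a'+c]-[a+c]+(d-1)\big([a'+p]-[a+p]\big).$$
This preserves (10), and the changes made at different vertices of $D$ add.

Using at most $\|u\|_1/2$ relabellings, make the vertex counts equal to $\tau$. Now $u=0$, so $w\in\Lambda$ by (10). Also $\|w\|_1\le9k\sqrt n$ by (8).

Relabelling a vertex of type $(0,c)$ with $a$, and a vertex of type $(a,0)$ with $0$, preserves the vertex counts and adds $\delta_{a,c}$ to the edge counts. Relabelling a vertex of type $(a,c)$ with $0$, and a vertex of type $(0,0)$ with $a$, adds $-\delta_{a,c}$ instead. By Fact 2.3, at most $9k\sqrt n$ such switches make $w=0$.

Altogether we relabel at most $20k\sqrt n\le n/(18k^4)$ vertices. So by (9), an unused vertex of the required type is always available. ∎

## 7 Concluding remarks

Deciding whether a graph is 2-cordial is NP-complete [7]. For a fixed group of odd order, Theorem 1.2 gives a polynomial-time algorithm. If there are at least $C$ twin classes, the answer is yes. Otherwise, only the number of vertices of each label in each class matters, and there are at most $(n+1)^{kC}$ possibilities to test.

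The Key Lemma also applies directly to an arbitrary partition of the vertices into $k$-sets. For example, let $G$ be regular, with order divisible by $k\ge3$. For a block $Z$ on all the vertices, $e(Z,Z)$ has constant row sums, so $e(Z,Z)-q(Z)$ is a linear combination of $I$ and $\mathbf 1\mathbf 1^T$. Hence $G$ has a partition into equal parts $V_1,\dots,V_k$ in which the numbers $e(V_i)$ agree up to $O_k(1)$, and so do the numbers $e(V_i,V_j)$ for $i\ne j$.

Replacing the number of twin classes in Theorem 1.2 by the number of vertices would already require handling all small graphs. Given any graph $G_0$, add isolated vertices until the order is a large multiple of three, and take the complement. The result is connected. Every balanced $\mathbb Z_3$-labelling of the vertices of $K_{3r}$ uses each edge label equally often. So a 3-cordial labelling of this complement gives a labelling of $G_0$ with balanced edge counts.

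For groups of even order, the example in the introduction is very dense. We do not know whether divisibility is the only obstruction for sparse graphs.

**Question 7.1.** *Let $A$ have even order, and let $G$ have average degree at most $d$ and sufficiently many twin classes in terms of $A$ and $d$. Suppose that $\sum_v d_G(v)f(v)=\phi(\tau)$ for some labelling $f$ with balanced vertex counts and some balanced $\tau$ with entries summing to $e(G)$. Must $G$ be $A$-cordial?*

## A Proof of Proposition 2.4

Let $N'$ be sufficiently large in terms of $k$ and $N$, and let $C$ be sufficiently large in terms of $N'$. Take one vertex from each twin class. By Ramsey's theorem, these vertices contain a clique or independent set $U_1$ of size $2^{N'}$.

For $i=1,\dots,N'$, suppose that $U_i\subseteq U_1$ has size at least $2^{N'-i+1}$. Take two vertices of $U_i$. They are not twins, so some third vertex $v_i$ is adjacent to exactly one of them. As $U_1$ is a clique or an independent set, $v_i\notin U_1$. Let $U_{i+1}$ be the larger of $U_i\cap N(v_i)$ and $U_i\setminus N(v_i)$, and choose $u_i$ from the other set.

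The $u_i$ are distinct by construction. The $v_i$ are distinct because $v_i$ splits $U_i$ but no later set. Let $p_j=1$ if $U_{j+1}\subseteq N(v_j)$, and let $p_j=0$ otherwise. The indicator of $u_iv_j\in E(G)$ equals $p_j$ for $i>j$, and equals $1-p_j$ for $i=j$.

Pass to at least $N'/(2k^2)$ indices on which $p_i$ and the residues of $d_G(u_i)$ and $d_G(v_i)$ modulo $k$ are constant. Colour each pair $i<j$ of these indices by the indicators of $u_iv_j\in E(G)$ and $v_iv_j\in E(G)$. Ramsey's theorem gives a monochromatic set of $N$ indices, and the corresponding vertices satisfy (i) and (ii). ∎
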